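# Singularity confinement and the maximal growth of higher order mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the degree of an integrable coupled mapping can grow in the absence of unconfined singularities. The mappings are cascades, of any total order $N$, of mappings of curves and of second-order mappings of QRT or discrete Painlevé type. If all singularity patterns are confined or cyclic, the degree grows as $n^e$ with $e$ even and at most 16, however large $N$ is. Every such exponent occurs at order 10. If anticonfined patterns are also allowed, the largest exponent is $\max(16,N-1)$ for $N\ge10$. For a QRT mapping coupled to linear or homographic equations, the two optimal bounds are $2$ and $\max(2,N-2)$. This proves, with the exact threshold, the link between fast growth and unconfined singularities that Willox, Mase, Ramani and Grammaticos observed on examples. We also give bounds for components of higher order.

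## 1. Introduction

The degree growth of an integrable mapping depends on what becomes of its singularities. An example from Willox, Mase, Ramani and Grammaticos [1] shows this clearly. The QRT [2] mapping

$$x_{n+1}+x_{n-1}=\frac a{x_n}+\frac1{x_n^2}\tag{1}$$

has the confined [3] pattern $\{0,\infty^2,0\}$, and the degree $d_n$ of its iterates grows quadratically. Couple it to one of the equations

$$y_{n+1}=x_ny_n,\qquad\qquad y_{n+1}=x_ny_n+1.\tag{2}$$

The first coupling creates an anticonfined [4] pattern, but the growth remains quadratic. The second creates the unconfined pattern $\{1,\infty^2,\infty,\infty,\dots\}$, and the growth becomes cubic. Both mappings are *integrable*, in the sense that $\lim d_n^{1/n}=1$.

With such couplings, the authors of [1] obtained mappings of orders $N=3,4$ with growth $n^N$, and they found an unconfined singularity in each. They also suggested that an integrable mapping cannot grow faster than $n^2$ without losing the confinement property. This raises two questions. Which growths are compatible with confinement? Beyond which growth must an unconfined singularity exist?

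We answer both questions for a class of coupled mappings that contains those of [1]. For a QRT mapping coupled to linear or homographic equations, the expectations of [1] are correct, and unconfined singularities are forced well before the growth reaches $n^N$. In the larger class, confinement allows faster than quadratic growth, but it still imposes a bound independent of the order. The optimal bound is $n^{16}$.

## 2. Exact results, old and new

For $N=2$, Diller and Favre [5] showed that an integrable mapping has bounded, linear or quadratic growth, and that linear growth excludes a space of initial conditions. Mase [6] treated non-autonomous mappings that have such a space.

At higher orders, Déserti [7] constructed mappings with growth $n^N$ for every $N$. This growth was conjectured to be maximal in [1], following Silverman [8], but it can be exceeded. Cantat observed that the rational threefold of Oguiso and Truong [9] has an automorphism with quartic growth [10, Example 1.11]. As far as we know, this is the fastest polynomial growth on record for a mapping of $\mathbb C^N$ with a space of initial conditions. The best general upper bound is Hu's recent $d_n=O(n^{2N-2})$ [11].

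For individual mappings, the degrees can often be computed from the singularity patterns by Halburd's method [12], as in [13]. Takenawa [14] has formulated this method geometrically in any dimension. Our purpose is to obtain bounds that use only the *type* of the patterns.

*Degrees and patterns*

Let $f$ be a birational mapping of $X=(\mathbb P^1)^N$, and put $K=\mathbb C(x_1,\dots,x_N)$. A *divisor of $K$* is the valuation given by the order of vanishing along an irreducible hypersurface in some blow-up of $X$. The mapping permutes these divisors through $(fv)(\phi)=v(\phi\circ f)$. This point of view is used in [14, 15].

Let $\mathcal H$ be the set of irreducible hypersurfaces of $X$ itself, and let $\mu_v$ be the sum of the partial degrees of $v\in\mathcal H$. For $\phi\in K^*$ we have

$$\sum_{v\in\mathcal H}\mu_v\,v(\phi)=0,\qquad \deg\phi=\sum_{v\in\mathcal H}\mu_v\max(0,-v(\phi)).\tag{3}$$

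We set $d_n=\sum_i\deg(x_i\circ f^n)$. This dominates the degree in a single initial condition, which is the one used in [1].

Only finitely many hypersurfaces are contracted by $f$ or $f^{-1}$. The pattern of $v\in\mathcal H$ is therefore of one of four types. It is *cyclic* if $v$ is periodic. Otherwise, consider the set of $n\in\mathbb Z$ with $f^nv\in\mathcal H$:

- if its complement is finite, the pattern is *confined* (this includes patterns with no singularity);
- if it is finite, the pattern is *anticonfined*;
- if it differs from a half-line by a finite set, the pattern is *unconfined*.

We call $f$ *confining* if all its patterns are confined or cyclic.

The existence of an unconfined pattern does not depend on the coordinates, since a birational change alters $\mathcal H$ by a finite set. Nor does it depend on the direction of time. Indeed, $f$ and $f^{-1}$ contract equally many hypersurfaces, so the two kinds of half-line occur equally often.

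*Cascades*

A *cascade* is a mapping together with a chain of fields

$$\mathbb C=K_0\subset K_1\subset\dots\subset K_m=K,$$

each preserved by $f$ and algebraically closed in $K$. In a coupling such as (1)–(2), $K_i$ is generated by the variables of the first $i$ equations. In general the chain need not be visible in the coordinates.

The $i$-th *component* is the action of $f$ on $K_i$, with the elements of $L=K_{i-1}$ regarded as evolving coefficients. Its order $\ell$ is the transcendence degree of $K_i/L$. A *space of initial conditions* for it is a smooth projective variety $Y$ over $L$, with function field $K_i$, whose prime divisors are permuted by $f$. The component is *biregular* if $f$ acts on $Y$ by an isomorphism, which is automatic when $\ell\le2$.

We admit the following components and give each a weight.

- A curve of genus one has weight 16. Any other curve has weight 0.
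- A component with a space of initial conditions satisfying $H^1(Y,\mathcal O)=0$, for instance a rational one, has weight $r(\ell+1)$. Here $r$ is its own growth exponent: the $n$-th iterate acts with norm $O(n^r)$ on the finitely generated group $\operatorname{Pic}Y$. For the first component of the cascade, the weight is just $r$.

Linear, homographic and projective equations have weight 0. If $f$ is integrable and $Y$ is a surface, the Hodge index theorem gives $r\le2$. Thus QRT mappings and discrete Painlevé equations [16] have weight at most 6.

**Theorem.** *Let $f$ be an integrable cascade of $m$ admissible components, and let $\kappa$ be the largest of their weights.*

**(A)** *If $f$ is confining, then $d_n\asymp n^e$ for an even integer $e\le\kappa$.*

**(B)** *If $f$ has no unconfined pattern and its components are biregular, then $d_n=O(n^{\max(\kappa,\,m-1)})$.*

**(C)** *For every $N\ge10$ and every $e\in\{0,2,\dots,16\}$, there is a confining cascade of curves on $(\mathbb P^1)^N$ with $d_n\asymp n^e$.*

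The bounds involve the largest weight, not the sum of the weights. In particular, the growth cannot accumulate along a confining cascade. The resulting maximal exponents are as follows.

| Cascade of total order $N$ | confining | no unconfined pattern |
|---|---|---|
| QRT mapping with quadratic growth, coupled to linear, homographic or projective equations | $2$ | $\max(2,N-2)$ |
| admissible components of order at most 2, with $N\ge10$ | $16$ | $\max(16,N-1)$ |

The bound 16 in the confining case also survives the addition of admissible components of order up to 7 with quadratic growth.

*Optimality and a first application*

The value 2 is attained by a trivial coupling, and 16 is attained by (C). For the other entries, note that an automorphism of a Zariski open set has no unconfined pattern. The mapping

$$y_1\mapsto t\,y_1,\qquad y_i\mapsto y_{i-1}y_i\quad(2\le i\le k)$$

has growth $n^k$. With $t\mapsto t$, it is an automorphism of a torus of dimension $N=k+1$. If $t$ is instead the invariant of a QRT mapping, we get an automorphism of the product of a torus with an open part of an elliptic surface, and $N=k+2$.

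Now consider a QRT mapping followed by one or two homographic or projective equations. Here $\kappa=2$ and $m\le3$, so by (B) any growth faster than quadratic requires an unconfined singularity. This accounts for the unconfined patterns in all the cubic and quartic examples of orders 3 and 4 in Section 3 of [1].

*The parity of the exponent*

We first prove the easy part of (A), by the argument familiar for automorphisms. If $f$ is confining, the invariant set $\mathcal D=\bigcup_nf^n\mathcal H$ exceeds $\mathcal H$ by a finite set. The free abelian group on $\mathcal D$, modulo divisors of functions, is then finitely generated, and $f$ acts invertibly on it. By (3), the weights $\mu_v$, extended by zero, define a linear form on this group.

Apply this form to the iterates of the polar divisors of the $x_i$. We find that $d_n$ is an exponential polynomial on all of $\mathbb Z$, whose bases form a Galois-stable set of non-zero algebraic integers. By integrability and Kronecker's theorem, these are roots of unity.

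So $d_n$ is a polynomial on each residue class modulo some integer. Each of these polynomials is positive for both signs of $n$, hence has even degree. The degrees agree because $d_{n+1}\le Cd_n$.

It remains to prove the upper bounds. Put $e=\kappa$ in case (A) and $e=\max(\kappa,m-1)$ in case (B). Call $\phi\in K$ *slow* if $\deg(\phi\circ f^n)=O(n^e)$. The slow functions form a field. This field is algebraically closed in $K$, since by (3) the degree of a root of a monic polynomial is at most the sum of the degrees of its coefficients.

In the next two sections we show that if $L=K_{i-1}$ consists of slow functions, then so does $K_i$. Statements (A) and (B) follow by induction.

## 3. Coupling to linearisable and confining mappings

In this section the component satisfies $H^1(Y,\mathcal O)=0$, which includes curves of genus zero. As in Halburd's method, we obtain the degree by counting the zeros of a well-chosen function. Three estimates are needed.

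*The growth of multiplicities*

This estimate is used only for (B), so we assume that all components are biregular. By resolution of singularities, there are smooth projective varieties $X_m\to\dots\to X_1\to X_0=\mathrm{pt}$ whose successive generic fibres are the spaces of initial conditions.

The restriction to $K_i$ of a divisor $v$ of $K$ is zero or a multiple of a divisor. Let $A_i(v)$ be its log discrepancy on $X_i$. For a divisor, this is one plus the order of the Jacobian of a blow-up on which it appears, and we extend it homogeneously. For a fixed effective divisor $D$ on $X_i$, positivity of the log canonical threshold [17, Ch. 9] gives

$$v(D)\le C_D\,A_i(v)\quad\text{for all }v.\tag{4}$$

Resolve the mapping induced on $X_i$ by morphisms $p,q:W\to X_i$, with $W$ smooth and $q=f\circ p$. By biregularity, we can take $p$ and $q$ to be local isomorphisms outside the preimage of a hypersurface $D\subset X_{i-1}$. The Jacobian divisor $J$ of $q$ then lies over $D$. Hence

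$$A_i(fv)=A_W(v)+v(J)\le A_i(v)+C\,v(D)\le A_i(v)+C'A_{i-1}(v).$$

Since $A_0=0$, induction on $i$ gives, for each fixed $v$,

$$A_m(f^nv)=O(n^{m-1}).\tag{5}$$

*The contribution of the singularities*

Call a divisor of $K$ *horizontal* if it vanishes on $L^*$, and *vertical* otherwise. The mapping preserves both classes. Fix an effective very ample divisor $P$ on $Y$ and a basis $\psi_1,\dots,\psi_s$ of the $L$-vector space $H^0(Y,P)\subset K_i$. It suffices to show that the $\psi_k$ are slow.

Choose a basis of commuting derivations $\partial$ of $K$ over $L$. Their field of constants is $L$, so some generalised Wronskian of the $\psi_k$ is non-zero [18, Ch. II]. Inverting it gives fixed differential operators $\mathcal L_k$, with coefficients in $K$, such that

$$\phi=\sum_kc_k\psi_k,\quad c_k\in L\qquad\Longrightarrow\qquad c_k=\mathcal L_k\phi .$$

Let $u$ be vertical, and choose $g\in L$ with $u(g)\neq0$. For $\phi\in K^*$, the function $h=\phi^{u(g)}g^{-u(\phi)}$ is a unit at $u$, and $\partial h/h=u(g)\,\partial\phi/\phi$. Thus $\partial$ lowers $u(\phi)$ by at most the pole order of the vector field $\partial$ along $u$.

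Let $\gamma(u)$ be a large fixed multiple of the sum of the pole orders along $u$ of these vector fields, of the coefficients of the $\mathcal L_k$, and of the $\psi_k$. Then, for every vertical $u$ and every $\phi=\sum c_k\psi_k$,

$$u(\phi)\le u(c_k)+\gamma(u),\qquad u(\psi_k)\ge-\gamma(u).\tag{6}$$

The function $\gamma$ vanishes on all but finitely many elements of $\mathcal H$. It also satisfies $\gamma(u)\le CA_m(u)$. This follows from (4) and Cramer's rule, by which a regular vector field lifts to a blow-up with a pole of order at most that of the Jacobian.

We claim that

$$\Sigma_n:=\sum_{v\in\mathcal H\ \mathrm{vertical}}\mu_v\,\gamma(f^nv)=O(n^e).\tag{7}$$

The union of the confined and cyclic orbits contains only finitely many divisors outside $\mathcal H$. It therefore contains only finitely many vertical $u$ with $\gamma(u)\ne0$. For each of them, choose $g\in L$ with $u(g)<0$. If $v=f^{-n}u$ lies in $\mathcal H$, it is a pole of $g\circ f^n$, so

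$$\mu_v\le\deg(g\circ f^n)=O(n^e).$$

In case (A) there are no other terms. In case (B) there remain the anticonfined $v\in\mathcal H$. These are finite in number, since each of their orbits meets $\mathcal H$ in a finite set containing a contracted hypersurface. By (5), each contributes $O(n^{m-1})$. This proves (7).

*A section of small degree*

Choose an effective very ample divisor $B$ on $Y$ whose components $\Gamma$ generate $\operatorname{Pic}Y$. After replacing $B$ by a multiple, we may assume that each $H^0(Y,RB)$ is spanned by the monomials of degree $R$ in a basis $y$ of $H^0(Y,B)$.

Let $Q=\sum q_\Gamma\Gamma$, with $|q_\Gamma|\le R$ and $H^0(Y,Q)\neq0$. We claim that

$$\text{there is a non-zero }g\in H^0(Y,Q)\text{ with }\deg g=O(R^{\ell+1}).\tag{8}$$

The degree here is taken in all the variables, including those of $L$.

Write $g=\sum b_\alpha y^\alpha$ in a monomial basis of $H^0(Y,RB)$. There are $O(R^\ell)$ unknowns $b_\alpha\in L$. Let $\tau$ be a local equation of $B$ near the generic point of $\Gamma$. The condition on $g$ along $\Gamma$ is that $\sum b_\alpha(\tau y)^\alpha$ vanish there to a prescribed order $\rho=O(R)$.

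Take an affine chart $\operatorname{Spec}L[w]$ meeting $\Gamma$, with the $\tau y$ among the generators $w$. Choose it to carry an $L$-derivation $\delta$ generically transverse to $\Gamma$. The condition becomes

$$\sum_\alpha b_\alpha\,\delta^k\big((\tau y)^\alpha\big)\Big|_\Gamma=0,\qquad 0\le k<\rho .$$

Each $\delta^k((\tau y)^\alpha)$ is a polynomial of degree $O(R)$ in the $w$ and in a fixed finite set of elements of $L$.

The field $L(\Gamma)$ is finite over a purely transcendental extension $L(z)$. Replace each $w|_\Gamma$ by its multiplication matrix over $L(z)$, clear denominators, and equate the coefficients of the monomials in $z$. Doing this for every $\Gamma$ gives a homogeneous linear system for the $b_\alpha$. Its coefficients are polynomials of degree $O(R)$ in a fixed finite subset of $L$.

The system has a non-zero solution. By Cramer's rule, it has one whose entries are minors of size $O(R^\ell)$. The corresponding $g$ is a polynomial of degree $O(R^{\ell+1})$ in finitely many fixed functions, which proves (8).

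*The degree count*

A horizontal $v$ has a centre on $Y$. For a divisor $Z$ on $Y$, let $v(Z)$ be the value of $v$ on a local equation of $Z$ at that centre, and put

$$\mu(Z)=\sum_{v\in\mathcal H\ \mathrm{horizontal}}\mu_v\,v(Z).$$

Let $P_n=(f^n)^*P$. Since $f$ permutes the prime divisors of $Y$, composition with $f^n$ maps $H^0(Y,P)$ bijectively onto $H^0(Y,P_n)$. Separating horizontal and vertical poles and using (6), we get

$$\deg(\psi_k\circ f^n)\le\mu(P_n)+\Sigma_n.\tag{9}$$

By the definition of $r$, the divisor $P_n$ is linearly equivalent to some $Q$ as above, with $R=O(n^r)$. If $L=\mathbb C$ there are no vertical divisors, so $\mu(P_n)=\mu(Q)=O(n^r)$ and we are done.

Otherwise, take $g$ from (8). The effective divisor $Z=Q+\operatorname{div}g$ satisfies

$$\mu(Z)\le\mu(Q)+\deg g=O(n^{r(\ell+1)}).$$

As $Z$ is equivalent to $P_n$, we have $Z=P_n+\operatorname{div}(\phi\circ f^n)$ for some $\phi=\sum c_k\psi_k$ depending on $n$. Dividing by a non-zero coefficient, we may assume that one $c_k$ equals 1. Then (6) gives $u(\phi)\le\gamma(u)$ for every vertical $u$, whatever the other coefficients are. The first identity in (3) now yields

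$$\mu(P_n)=\mu(Z)+\sum_{v\in\mathcal H\ \mathrm{vertical}}\mu_v\,(f^nv)(\phi)\le\mu(Z)+\Sigma_n .$$

Together with (7) and (9), this shows that the $\psi_k$ are slow.

## 4. Coupling through curves of positive genus

Suppose first that $Y$ is a curve of genus $g\ge2$. The mapping sends the fibre through a point isomorphically onto the fibre through its image. The moduli of this pointed curve are therefore invariants of $f$. They are not all constant along the fibre, because $Y$ has finitely many automorphisms. Hence $K_i$ is algebraic over the field generated by $L$ and one invariant, and it consists of slow functions.

Now let $Y$ have genus one, with Jacobian $E:\ y^2=x^3+ax+b$ over $L$ and discriminant $\Delta$. The mapping induces isomorphisms between the Jacobians of successive fibres. So the modulus $j$ of $E$ is an invariant of $f$, and pulling back points defines an automorphism $F$ of the group $E(K)$.

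Let $\xi$ be the Weber function. It equals $abx/\Delta$ in general, $a^2x^2/\Delta$ if $b=0$, and $bx^3/\Delta$ if $a=0$. It is preserved by isomorphisms, so that

$$\xi(s)\circ f=\xi(Fs),\qquad s\in E(K).$$

Let $p\in Y(K_i)$ be the generic point and let $D$ be a divisor on $Y$ of degree $k>0$. For $s=kp-D$, the function $\xi(s)\in K_i$ is transcendental over $L$. It is therefore enough to prove that

$$\deg\xi(F^ns)=O(n^{16})\quad\text{for every }s\in E(K).\tag{10}$$

The curve $E$ is not constant over $K$, since $X$ has no non-constant map to an elliptic curve. By the theorems of Lang and Néron [19, Chs. 5–6], the group $E(K)$ is finitely generated and

$$\deg\xi(s)=\hat h(s)+O(1),\tag{11}$$

where $\hat h$ is a positive definite quadratic form on $E(K)\otimes\mathbb R$. By integrability, the eigenvalues of $F$ are then roots of unity. Replacing $f$ by an iterate, we may take $F$ to be unipotent modulo torsion. Estimate (10) follows if $(F-1)^9$ vanishes modulo torsion.

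Suppose that it does not. After multiplying by an integer, we obtain points $s_0,\dots,s_9\in E(K)$ with

$$Fs_k=s_k+s_{k+1}\quad(k\le8),\qquad Fs_9=s_9,\qquad s_9\text{ of infinite order}.$$

We shall construct from them a non-zero holomorphic form of positive degree on $X$, which is impossible.

*Independence of the points*

Fix a very general point of $X$, and let $E'$ be the corresponding complex elliptic curve. The value $\sigma$ of $s_9$ there has infinite order. The values of $(F^ns_0,\dots,F^ns_8)$, for $n\in\mathbb Z$, form an orbit of

$$(z_0,\dots,z_8)\mapsto(z_0+z_1,\ \dots,\ z_7+z_8,\ z_8+\sigma)$$

on $E'^9$. We use a theorem of Reichstein, Rogalski and Zhang [20, Theorem 7.2]. An automorphism $z\mapsto\alpha z+\beta$ of an abelian variety has no proper non-empty invariant closed subset if $\alpha$ is unipotent and $\beta$ generates a dense subgroup of the cokernel of $\alpha-1$. Our orbit is therefore Zariski dense.

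A polynomial relation among $\xi(s_0),\dots,\xi(s_8)$ with invariant coefficients would hold along this orbit, and hence on all of $E'^9$. These nine functions are thus algebraically independent over the field of invariants. That field contains $j$ and $\xi(s_9)$.

*Forms on fibre powers*

Consider a minimal elliptic surface over the $t$-line, with a section and non-constant $j$. At each point $p$ of the base, write

$$\operatorname{ord}_p\Delta=12\alpha_p+\max(0,-\operatorname{ord}_pj).$$

By Kodaira's list, $\alpha_p$ is zero except at additive fibres, where it is one of $\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56$. The Hodge bundle, generated locally by $dx/y$, has degree $\chi=\frac1{12}\deg j+\sum\alpha_p$.

Near $p$, the fibre integral of $|dx/y|^2$ behaves like $|t-p|^{-2\alpha_p}$, up to a logarithm. On the $k$-fold fibre power, the form

$$R(t)\,dt\wedge\frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_k}{y_k}$$

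is therefore square integrable if $\operatorname{ord}_pR\ge\lfloor k\alpha_p\rfloor$ in local minimal coordinates at every $p$. It is then holomorphic on any smooth projective model. These conditions define a line bundle of degree $\nu_k-2$ on $\mathbb P^1$, where $\nu_k$ is the integer

$$\nu_k=k\chi-\sum_p\lfloor k\alpha_p\rfloor=\frac k{12}\deg j+\sum_p\{k\alpha_p\}.\tag{12}$$

So the $k$-fold power has a non-zero holomorphic form whenever $\nu_k\ge2$.

Holomorphic forms pull back injectively under dominant rational maps. Moreover, an invariant holomorphic form on a Galois cover of $X$ descends to $X$. We can now treat the three possible cases.

*The modulus is constant.* Then $E$ becomes a constant curve, with differential $dz$, over a cyclic extension of $K$ of degree $k\le6$. Each element of the Galois group multiplies all the forms $s_i^*dz$ by the same $k$-th root of unity. The form $s_0^*dz\wedge\dots\wedge s_{k-1}^*dz$ is therefore invariant, and it is non-zero by independence.

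In the other two cases we write $E$ as $\eta y^2=x^3+a(j)x+b(j)$, with $\eta\in K^*$.

*The functions $j$ and $\xi(s_9)$ are algebraically independent.* The ten points define a dominant map from the cover with field $K(\sqrt\eta)$ to the tenfold power of $y^2=x^3+a(j)x+b(j)$ over the $j$-line. This surface has $\deg j=1$, and its fibre at $j=1728$ has $\alpha_p=\frac14$ or $\frac34$. By (12),

$$\nu_{10}\ge\tfrac{10}{12}+\tfrac12>1.$$

The resulting form is the classical one attached to the cusp form of weight 12. It is unchanged when all ten $y$'s change sign, so it descends to $X$.

*The modulus is not constant, and $\xi(s_9)$ is algebraic over $\mathbb C(j)$.* By Lüroth's theorem, $\mathbb C(j,x(s_9))=\mathbb C(t)$ for some invariant $t$. Rescale $y$ so that $y(s_9)=1$. Both $E$ and $s_9$ are then defined over $\mathbb C(t)$. By independence, $X$ dominates the $k$-fold power of this elliptic surface for every $k\le9$.

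Let the surface have $M$ multiplicative and $M'$ additive fibres. Its Mordell–Weil rank is positive, and the Shioda–Tate formula [21] bounds it by $M+2M'-4$. Hence $M+M'\ge3$. Since $\{5\alpha_p\}+\{7\alpha_p\}=1$ at each additive fibre, (12) gives

$$\nu_5+\nu_7=\deg j+M'\ge M+M'\ge3.$$

The fifth or the seventh power therefore carries a non-zero holomorphic form.

Each case is contradictory. This proves (10) and completes the proof of (A) and (B).

## 5. Confining mappings with growth up to $n^{16}$

Let $C\subset\mathbb P^1\times\mathbb P^1$ be a biquadratic curve, and let $h_1,h_2$ be the divisor classes of degree two cut out by the rulings. On $C$, a QRT mapping is the translation $p_{n+1}-p_n\sim h_1-h_2$ [22]. We replace the first difference by the $k$-th:

$$\sum_{i=0}^k(-1)^{k-i}\binom ki\,p_{n+i}\sim h_1-h_2,\qquad 1\le k\le8.\tag{13}$$

Eight general points $p_1,\dots,p_8$ lie on a unique biquadratic. Advance the first $k$ of them by one step of (13) on that curve, and leave the others in place. This operation commutes with homographies in the two coordinates. We use these to put the first three points at $(0,0)$, $(1,1)$ and $(\infty,\infty)$ after each step. The coordinates of the other five points then evolve by a birational mapping $f_k$ of $X=(\mathbb P^1)^{10}$. The parametrisation is a variant of the one by which Belorousski [23] proved the rationality of the moduli space of ten-pointed curves of genus one.

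*Confinement*

Let $\Lambda\cong\mathbb Z^9$ be the lattice of formal combinations of $h_1,h_2,p_1,\dots,p_8$ of degree zero. Equation (13) defines an automorphism $F$ of $\Lambda$.

Let $\mathcal M$ be the space of isomorphism classes of pairs consisting of a smooth or nodal Weierstrass cubic and a homomorphism from $\Lambda$ to its group of smooth points. Concretely, take the ninefold fibre power of the smooth locus of $y^2=x^3+ax+b$ over $\{(a,b)\neq(0,0)\}$. Then $\mathcal M$ is its quotient by the scaling action of $\mathbb C^*$, which is proper. It is a normal irreducible variety of dimension 10, and $F$ acts on it as an automorphism.

Let $X^\circ\subset X$ be the set where the biquadratic is unique, is irreducible with at most a node, and is smooth at the eight points. Taking divisor classes defines a morphism $X^\circ\to\mathcal M$, which intertwines $f_k$ with this automorphism.

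This morphism is injective. Its value determines $(C,p_1)$, then the points $p_i$ from the classes $p_i-p_1$, and then the $h_i$ from the classes $h_i-2p_1$. The pencils $|h_i|$ give the two coordinates up to homographies, which our normalisation fixes. Since the dimensions agree, the morphism is birational and contracts no hypersurface.

We now show that $X\setminus X^\circ$ has codimension at least two. We may count in the 16-dimensional space of unnormalised configurations.

- Reducible, non-reduced and cuspidal biquadratics form families of dimension at most 6. Configurations on them have dimension at most $6+8=14$.
- Nodal biquadratics form a family of dimension 7. Configurations with a point at the node have dimension at most $7+7=14$.
- The pairs formed by an irreducible biquadratic and eight points on it make up an irreducible variety of dimension 16. It projects birationally to the space of configurations. The locus with positive-dimensional fibres therefore has dimension at most 14.

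Every hypersurface of $X$ is thus a hypersurface of $\mathcal M$, and so are all its images under iteration. Only finitely many hypersurfaces of $\mathcal M$ are missing from $X$. Each orbit is therefore periodic or lies in $\mathcal H$ at all but finitely many times. Hence $f_k$ is confining.

*Growth*

Each $\lambda\in\Lambda$ defines a point of the Jacobian of the generic biquadratic, and hence a function $\xi_\lambda\in K$ if $\lambda\ne0$. We have $\xi_\lambda\circ f_k^n=\xi_{F^n\lambda}$. The nine points given by a basis of $\Lambda$ are generic, so $\Lambda$ embeds in $E(K)$. By (11), $\deg\xi_\lambda$ is a positive definite quadratic form in $\lambda$, up to a bounded error.

From (13) we obtain

$$(F-1)^{k+1}=0,\qquad (F-1)^k(2p_1-h_1)=2(h_1-h_2)\ne0.$$

All the degrees $\deg\xi_{F^n\lambda}$ are therefore $O(n^{2k})$, and this order is attained for $\lambda=2p_1-h_1$. The field $K$ is algebraic over the field generated by $j$ and the $\xi_\lambda$. It follows that

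$$d_n\asymp n^{2k}.$$

Finally, choose a basis $\lambda_1,\dots,\lambda_9$ of $\Lambda$ in which $F$ is triangular. The algebraic closures in $K$ of the fields $\mathbb C(j,\xi_{\lambda_1},\dots,\xi_{\lambda_i})$, for $0\le i\le9$, exhibit $f_k$ as a cascade of ten curves. Adding variables that do not evolve gives every order $N\ge10$, and the identity gives $e=0$. This proves (C).

## 6. Conclusions

For a QRT mapping coupled to linear, homographic or projective equations, confinement limits the growth to $n^2$. Any growth beyond $n^{\max(2,N-2)}$ forces an unconfined singularity, and both thresholds are exact. For general cascades of admissible first- and second-order components, the thresholds are $n^{16}$ and $n^{\max(16,N-1)}$.

In this larger class, the association found in [1] between growth $n^N$ and unconfined singularities holds for all $N\ge17$. It fails at $N=16$, where $f_8$, extended by six constant variables, is confining and has growth exactly $n^{16}$.

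The upper bounds are proved for admissible cascades, not for all integrable mappings. In particular, we have not treated components whose fibres are simple abelian varieties of dimension at least two, and we do not claim that the weight $r(\ell+1)$ is optimal. It remains open whether $n^{16}$ bounds the growth of every confining integrable mapping of $\mathbb C^N$. We also do not know whether the mappings $f_k$ can be written as scalar recurrences.
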